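# A global structure theorem along arbitrary fibres of the gradient map, with density and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinzner and Zöller proved a local product decomposition for a parabolic group action along the fibre of the gradient map over an extreme point of the momentum polytope. We prove a decomposition along every fibre. It is global along the fibre, is equivariant for the whole parabolic subgroup, and needs no compactness. For a compact connected smooth invariant submanifold we show that the open set on which it holds is always dense. As a consequence, the abelian and non-abelian convexity theorems hold for all such submanifolds. Density and convexity fail for $C^k$ submanifolds, for every finite $k$.

## 1. Introduction

### Setting

Let $U$ be a compact connected Lie group whose complexification $U^{\mathbb C}$ acts holomorphically on a Kähler manifold $Z$, not necessarily compact. Assume that $U$ preserves the Kähler form and has an equivariant momentum map $\mu_Z:Z\to i\mathfrak u$. We normalize it by $\operatorname{grad}\langle\mu_Z,\xi\rangle=\xi_Z$, for a fixed invariant inner product on $i\mathfrak u$.

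Let $G\subset U^{\mathbb C}$ be a closed *compatible* subgroup: $G=K\exp\mathfrak p$, where $K=G\cap U$ and $\mathfrak p=\mathfrak g\cap i\mathfrak u$. Let $X\subset Z$ be a closed $G$-invariant $C^\infty$ submanifold without boundary. The *gradient map* $\mu:X\to\mathfrak p$ is the orthogonal projection of $\mu_Z|_X$ to $\mathfrak p$. The *complex case* is the case where $G=K^{\mathbb C}$ and $X$ is complex.

For $\xi\in\mathfrak p$, put $\mu^\xi=\langle\mu,\xi\rangle$ and let $X^\xi$ be the zero set of $\xi_X$. We write $k\xi$ for $\operatorname{Ad}(k)\xi$. Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$ and a closed Weyl chamber $\mathfrak a_+$. Let $\mu_{\mathfrak a}$ be the gradient map of $A=\exp\mathfrak a$.

For $\lambda\in\mathfrak p$, let $G^\lambda$ and $K^\lambda$ be its centralizers, and let $\mathfrak r_\lambda\subset\mathfrak g$ be the sum of the negative eigenspaces of $\operatorname{ad}\lambda$. Then $Q_\lambda=R_\lambda\rtimes G^\lambda$ is a parabolic subgroup with unipotent radical $R_\lambda=\exp\mathfrak r_\lambda$. Put
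$$F_\lambda=\mu^{-1}(\lambda),\qquad B_\lambda=F_\lambda/K^\lambda,\qquad X_\lambda=\{x\in X:\overline{Q_\lambda x}\cap F_\lambda\ne\emptyset\}.$$
In particular, $X_0$ is the set of semistable points.

### Previous results

The algebraic local structure theorem is due to Brion, Luna and Vust [BLV]; see [Kn, KK] for refinements.

The result in the present setting is due to Heinzner and Zöller [HZ]. Let $X$ be compact, let $\sigma$ be an **extreme point** of the convex hull of $\mu(X)$, and let $\beta\in\mathfrak p$ be a $K^\sigma$-fixed vector exposing $\sigma$. Let $X^{\beta-}_{\max}$ be the set of $x$ for which $p(x)=\lim_{t\to\infty}e^{t\beta}x$ lies in $F_\sigma$. Let $I\subset G^\beta$ be the kernel of the action on $F_\sigma$. They prove that each point of $F_\sigma$ has a neighbourhood $V\subset F_\sigma$ with
$$p^{-1}(V)\cong R_\beta\times E\times V,$$
equivariantly for $R_\beta\rtimes I$, where $E$ is an $I$-representation. In the complex case the isomorphism is biholomorphic, and $X^{\beta-}_{\max}$ is dense if $X$ is connected. They point out that, unlike [BLV], their theorem does not cover all compact orbits.

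For compact connected $X$, convexity of $\mu_{\mathfrak a}(X)$ and of $\mu(X)\cap\mathfrak a_+$ is known in the complex case [At, GS, Ki]. It is also known for real loci [D, OS] and for irreducible semialgebraic sets in the projective setting [HSch, BGH]. Further special cases are in [BG, BW, Wi]; for instance, [BG] treats $\mu_{\mathfrak a}$ on real analytic submanifolds of $\mathbb P^n$. For general smooth $X$, even the convexity of $\mu_{\mathfrak a}(X)$ is stated as an open question in [HZ, §4] and [BW]. The related question whether $|\mu|^2$ can have several open strata is left open in the introduction of [HSS].

### New results

**Theorem A.** *Let $\lambda\in\mu(X)$ be arbitrary; $X$ need not be compact. Write $Q=Q_\lambda$, $L=G^\lambda$ and $R=R_\lambda$.*

1. *The set $X_\lambda$ is open and $Q$-invariant. For $z\in X_\lambda$, the set $\overline{Qz}\cap F_\lambda$ is a single $K^\lambda$-orbit $\pi(z)$, and $\pi:X_\lambda\to B_\lambda$ is continuous.*
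2. *For $x\in F_\lambda$, the stabilizer $H=Q_x$ is a compatible subgroup of $L$. There are an open neighbourhood $V$ of $\pi(x)$, an $H$-invariant open neighbourhood $N$ of $0$ in $W=T_xX/\mathfrak q x$, and a $Q$-equivariant diffeomorphism*
$$Q\times^HN\to\pi^{-1}(V),\qquad [e,0]\mapsto x.$$
3. *There is a closed $L$-invariant submanifold $S\subset X_\lambda$ such that the action map*
$$R\times S\cong Q\times^LS\to X_\lambda$$
*is a $Q$-equivariant diffeomorphism. In particular, $R$ acts freely and properly on $X_\lambda$.*
4. *In the complex case the map in (2) can be chosen biholomorphic. Moreover, (3) holds holomorphically for $\pi^{-1}(V)$ whenever $V\subset B_\lambda$ is open and Stein.*

Part (1) follows quickly from known results and is included to set up the other parts.

**Theorem B.** *Let $X$ be compact and connected.*

1. *For every $\beta\in\mathfrak p$, the Morse–Bott function $\mu^\beta$ is perfect over $\mathbb Z/2$. Its maximum set is connected and has an open dense basin of attraction.*
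2. *Exactly one stratum of $|\mu|^2$ has interior points, and this stratum is dense.*
3. *The set $X_\lambda$ is dense in $X$ for every $\lambda\in\mu(X)$.*
4. *The sets $\Delta=\mu(X)\cap\mathfrak a_+$ and $\mu_{\mathfrak a}(X)$ are convex polytopes.*

Two special cases of Theorem A compare directly with [BLV] and [HZ].

**Corollary C (all compact orbits).** *Let $Gx$ be any compact orbit and let $\lambda=\mu(x)$. Then in Theorem A(2), $W$ is the normal space of $Gx$ at $x$, and $H\supset\exp\mathfrak p^\lambda$. In the complex case with $G$ connected, $H=L$, so $x$ has a neighbourhood $Q$-equivariantly biholomorphic to $Q\times^LN\cong R\times N$.*

**Corollary D (extreme points).** *Let $X,\sigma,\beta$ be as in the theorem of Heinzner and Zöller. Then $Q_\beta=Q_\sigma$ and $X^{\beta-}_{\max}=X_\sigma$. There are a $G^\beta$-vector bundle $\mathcal N\to F_\sigma$, on whose fibres $\beta$ has negative weights, and a $Q_\beta$-equivariant diffeomorphism*
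$$R_\beta\times\mathcal N\cong Q_\beta\times^{G^\beta}\mathcal N\to X^{\beta-}_{\max}$$
*which identifies $p$ with the projection $R_\beta\times\mathcal N\to F_\sigma$. If $X$ is connected, then $F_\sigma$ is connected and $X^{\beta-}_{\max}$ is dense.*

Section 8 shows that the Stein hypothesis in Theorem A(4) cannot be dropped. It also shows that $C^\infty$ cannot be replaced by $C^k$ in Theorem B.

The main idea behind Theorem B is that smoothness forces a symmetry which is not part of the data. If $\mu^\beta$ is not constant, then some element of the torus $\overline{\exp i\mathbb R\beta}$ preserves $X$ and acts on it as a nontrivial involution. Smith theory then gives perfection, and a mod 2 degree argument gives density.

## 2. Results that we use

Components of submanifolds may have different dimensions. Homology has coefficients in $\mathbb Z/2$, and $b(\cdot)$ denotes its total dimension.

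**(S) Slice theorem** ([HS]; [HSS, Theorem 3.1]). If $\mu(x)=0$, then $G_x$ is compatible and acts completely reducibly on $T_xX$. Let $T_xX=\mathfrak gx\oplus W$ be a $G_x$-invariant splitting. There are an invariant open neighbourhood $N\subset W$ of $0$ and an equivariant open embedding $G\times^{G_x}N\to X$ with $[e,0]\mapsto x$.

**(Q) Quotient theorem** ([HS, HSt]; [HSS, §3]). The set $X_0$ is open. For $x\in X_0$, the set $\overline{Gx}\cap F_0$ is a single $K$-orbit, and the resulting map $\pi:X_0\to F_0/K$ is continuous.

In the complex case the slice embedding is holomorphic and $\pi$ is an analytic Hilbert quotient [HL, Sj]. The invariant direct image under $\pi$ of a holomorphic $G$-vector bundle is coherent [Ro].

**(F) Flag manifolds** ([HSt]; [HSS, Lemma 4.1]). Give the adjoint orbit $U(-\lambda)\subset i\mathfrak u$ its standard Kähler structure, whose momentum map is the inclusion. For the holomorphic $U^{\mathbb C}$-action, the point $o_\lambda=-\lambda$ has stabilizer $Q_\lambda$ in $G$, and $O_\lambda:=Go_\lambda=Ko_\lambda$. In particular, $G=KQ_\lambda$.

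**(M) Morse–Bott theory.** The function $\mu^\xi$ is Morse–Bott with gradient flow $e^{t\xi}$. Its Hessian at a critical point is the linearization of $\xi_X$ [HSS, §§2, 4].

We use the following standard fact about a Morse–Bott function $f$ on a compact manifold. Let $s<s'$ be regular values with one critical value between them. For a critical component $C$ at that level, let $D_C$ be the set of points of $\{f\le s'\}$ whose backward limit under the gradient flow lies in $C$. Then $D_C$ is a closed disc bundle over $C$, whose rank is the number of positive eigenvalues of the Hessian. The inclusion
$$\{f\ge s'\}\cup\bigcup_C D_C\subset\{f\ge s\}$$
is a homotopy equivalence.

Let $X$ be compact. The forward and backward limit maps of $e^{t\xi}$ are $G^\xi$-equivariant, and they are invariant under $R_\xi$ and $R_{-\xi}$ respectively. On $X^\xi$ the function $\mu^\xi$ is locally constant and $K^\xi$-invariant, hence $G^\xi$-invariant. Therefore
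$$m(x,\xi):=\lim_{t\to-\infty}\mu^\xi(e^{t\xi}x)$$
satisfies
$$m(x,\xi)\le\mu^\xi(x),\qquad m(qx,\xi)=m(x,\xi)\quad\text{for }q\in Q_{-\xi}.\tag{2.1}$$

**(St) Stratification** (the main theorems of [HSS], combined with $G=KQ_{-\beta}$). Let $X$ be compact. Then $X$ is a finite disjoint union of $G$-invariant locally closed submanifolds $\Sigma_\beta$, called the strata of $|\mu|^2$. They are indexed by elements $\beta\in\mu(X)$, no two of which are $K$-conjugate, and have these properties.

- There is a $K^\beta$-invariant open subset $\Sigma_\beta^+$ of the submanifold $\{x:m(x,\beta)=|\beta|^2\}$, containing $X^\beta\cap F_\beta$, such that the action map $K\times^{K^\beta}\Sigma_\beta^+\to\Sigma_\beta$ is a diffeomorphism.
- The closure of every $G$-orbit in $\Sigma_\beta$ meets $X^\beta\cap F_\beta$.

## 3. Proof of Theorem A

### Parts (1) and (2)

We use the shifting trick, as in [HSt, MS]. Write $O=O_\lambda$ and $o=o_\lambda$. The manifold $Y=X\times O$ has gradient map $\mu_Y(x,ko)=\mu(x)-k\lambda$, with zero fibre $K(F_\lambda\times\{o\})$.

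The map $[g,x]\mapsto(gx,go)$ identifies $G\times^QX$ with $Y$. So $Q$-invariant subsets of $X$ correspond to $G$-invariant subsets of $Y$, and the correspondence respects openness and closures. Hence
$$\overline{G(z,o)}\cap\mu_Y^{-1}(0)=K\big((\overline{Qz}\cap F_\lambda)\times\{o\}\big).$$
It follows that
$$Y_0=G\times^QX_\lambda,\qquad \mu_Y^{-1}(0)/K=B_\lambda.\tag{3.1}$$
Now (1) follows from (Q). We also note that
$$\Omega\supset\pi^{-1}\big((\Omega\cap F_\lambda)/K^\lambda\big)\quad\text{for every $Q$-invariant open }\Omega\subset X,\tag{3.2}$$
because an orbit whose closure meets $\Omega$ lies in $\Omega$.

Let $x\in F_\lambda$. By (S), the group $H=Q_x=G_{(x,o)}$ is compatible. It is therefore stable under the Cartan involution, so $H\subset Q_\lambda\cap Q_{-\lambda}=L$. The normal space of $G(x,o)$ in $Y$ is $W=T_xX/\mathfrak qx$. Thus (S) gives an $H$-equivariant map $s=(s_1,s_2):N\to X\times O$ such that $[g,v]\mapsto gs(v)$ is an open embedding of $G\times^HN$ into $Y$.

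We move this slice into the fibre $X\times\{o\}$. The orbit map $R_{-\lambda}\to O$ at $o$ is a diffeomorphism onto the big cell, which is open and $L$-invariant. Shrink $N$ to the preimage of that cell under $s_2$, and write $s_2(v)=r(v)o$ with $r(v)\in R_{-\lambda}$. Then $r(0)=e$ and $r(hv)=hr(v)h^{-1}$ for $h\in H$. Consequently
$$[g,v]\mapsto[g\,r(v)^{-1},v]$$
is a well-defined $G$-equivariant diffeomorphism of $G\times^HN$.

Put $\iota(v)=r(v)^{-1}s_1(v)$. Composing the two maps gives an open embedding
$$G\times^HN\to X\times O,\qquad [g,v]\mapsto(g\iota(v),go).$$
It commutes with the projections to $O=G/Q$. On the fibres over $o$ it gives an open embedding $Q\times^HN\to X$, $[q,v]\mapsto q\iota(v)$. By (3.2) the image contains $\pi^{-1}(V)$ for an open neighbourhood $V$ of $\pi(x)$. Replacing $N$ by $\iota^{-1}(\pi^{-1}(V))$ proves (2). In the complex case all these maps are holomorphic.

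### Invariant partitions of unity

The $Q$-action is in general neither proper nor algebraic, so the next lemma needs a proof. Call a continuous function on an open subset of $B_\lambda$ *smooth* if its pull-back by $\pi$ is smooth.

**Lemma 3.1.** *Every open cover of $B_\lambda$ has a subordinate locally finite smooth partition of unity.*

*Proof.* By (3.1) we may assume $\lambda=0$. Say that a point of $B_0$ *has bumps* if each of its neighbourhoods contains the compact support of a nonnegative smooth function which is positive at that point. The space $B_0$ is locally compact, Hausdorff and second countable. So the usual construction gives smooth partitions of unity on any open subset all of whose points have bumps.

Let $x\in F_0$ and $H=G_x$. We show that $\pi(x)$ has bumps by induction on the pair $(\dim H,|\pi_0H|)$, ordered lexicographically. The induction runs over all data $(U,Z,G,X,x)$ at once.

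Split the slice representation as $W=W^H\oplus W'$. On the Hermitian space $T_xZ$, the group $K_x$ acts unitarily and $\mathfrak p_x$ acts by Hermitian operators. So the image of $H$ in $GL(T_xZ)$ is closed and compatible, and $W'\subset T_xZ$, with the standard quadratic momentum map, is an instance of our setting. Every orbit closure in $W'$ contains a vector of minimal length, which is a zero of the gradient map. So (Q) gives a quotient map $\pi':W'\to B'$ defined on all of $W'$.

A nonzero vector of $W'$ has a proper stabilizer. By induction, all points of $B'\setminus\{\pi'(0)\}$ have bumps. Let $C_1\subset\operatorname{int}C_2$ be compact neighbourhoods of $\pi'(0)$. A partition of unity on $B'\setminus\{\pi'(0)\}$ gives a smooth function $\rho'\ge0$ which equals $1$ on $C_1\setminus\{\pi'(0)\}$ and vanishes outside $C_2$. Setting $\rho'(\pi'(0))=1$ extends it smoothly to $B'$.

By (2), take $G\times^HN\cong\pi^{-1}(V_1)$ with $V_1$ inside a given neighbourhood of $\pi(x)$. Choose an open $V_2\ni\pi(x)$ with compact closure in $V_1$. The $H$-invariant open set $N_2=N\cap\pi^{-1}(V_2)$ contains a product $D\times D'$ of balls about $0$ in $W^H$ and $W'$. It therefore contains $D\times HD'$. By (3.2) for $W'$, it contains $D\times\pi'^{-1}(C_2)$ if $C_2$ is small enough.

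Let $\varphi\ge0$ be a smooth function on $W^H$, supported in $D$, with $\varphi(0)>0$. The function $(v,v')\mapsto\varphi(v)\rho'(\pi'(v'))$ is smooth and $H$-invariant, and it vanishes outside $N_2$. It defines a smooth $G$-invariant function on $\pi^{-1}(V_1)$ which vanishes outside the closed subset $\pi^{-1}(\overline{V_2})$ of $X_0$. Extend it by zero. A continuous invariant function is constant on orbit closures, so it descends to $B_0$. This is the required bump. ∎

### Parts (3) and (4)

As in Knop's proof of the algebraic theorem [Kn], we look for an equivariant map to the affine space $\lambda+\mathfrak r_\lambda$. The group $Q$ acts affinely on this space by $\operatorname{Ad}$. Since $\operatorname{ad}\lambda$ is invertible on $\mathfrak r_\lambda$, the map $r\mapsto\operatorname{Ad}(r)\lambda$ is a diffeomorphism $R\to\lambda+\mathfrak r_\lambda$. Indeed, in exponential coordinates it is triangular with respect to the eigenspace grading.

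Cover $B_\lambda$ by open sets $V_i$ as in (2). The corresponding stabilizers lie in $L$, so
$$\kappa_i(q\iota_i(v))=\operatorname{Ad}(q)\lambda$$
defines a smooth $Q$-equivariant map $\kappa_i:\pi^{-1}(V_i)\to\lambda+\mathfrak r_\lambda$. Let $(\rho_i)$ be a partition of unity from Lemma 3.1. Then
$$\kappa=\sum_i(\rho_i\circ\pi)\,\kappa_i:X_\lambda\to\lambda+\mathfrak r_\lambda$$
is smooth and $Q$-equivariant. By equivariance it is a submersion, so $S=\kappa^{-1}(\lambda)$ is a closed $L$-invariant submanifold. Write $\kappa(z)=\operatorname{Ad}(r_z)\lambda$ with $r_z\in R$. Then $z\mapsto(r_z,r_z^{-1}z)$ is a smooth inverse of the action map $R\times S\to X_\lambda$. This proves (3).

In the complex case the $\kappa_i$ are holomorphic. Their differences form a Čech cocycle in the sheaf $\mathcal F$ on $B_\lambda$ of $Q$-equivariant holomorphic maps to $\mathfrak r_\lambda$. This sheaf is the invariant direct image of the $G$-vector bundle $G\times^Q(X_\lambda\times\mathfrak r_\lambda)$ on $Y_0$, so it is coherent.

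If $V$ is Stein, Cartan's Theorem B gives $\tau_i\in\mathcal F(V\cap V_i)$ with $\kappa_i-\kappa_j=\tau_i-\tau_j$. The maps $\kappa_i-\tau_i$ glue to a holomorphic equivariant map $\pi^{-1}(V)\to\lambda+\mathfrak r_\lambda$. The argument for (3) now proves (4). ∎

## 4. Compact orbits and extreme points

*Proof of Corollary C.* A compact $G$-orbit is a $K$-orbit [HZ, §7], so $|\mu|=|\lambda|$ on $Gx$. Hence $\mu^\lambda|_{Gx}$ is maximal at $x$. So $x\in X^\lambda$, and $\lambda$ has no positive eigenvalue on $\mathfrak gx$. Thus $\mathfrak r_{-\lambda}x=0$ and $\mathfrak qx=\mathfrak gx$.

On $Lx\subset X^\lambda$ we have $\mu^\lambda=|\lambda|^2$, so $\mu=\lambda$ there by Cauchy–Schwarz. For $\xi\in\mathfrak p^\lambda$ this gives $|\xi_X(x)|^2=d\mu^\xi(\xi_X(x))=0$. In the complex case with $G$ connected, $L$ is connected with Lie algebra $\mathfrak p^\lambda+i\mathfrak p^\lambda$. Hence $H=L$. ∎

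*Proof of Corollary D.* The group $K^\beta$ preserves the face exposed by $\beta$, so $K^\beta=K^\sigma$. The point $\sigma$ maximizes $\langle\cdot,\beta\rangle$ on $K\sigma$. Differentiating gives $[\sigma,\beta]=0$, so both lie in one maximal abelian subspace of $\mathfrak p$. Comparing $\sigma$ with its reflections gives $\alpha(\sigma)\alpha(\beta)\ge0$ for every restricted root $\alpha$. Since $\mathfrak k^\beta=\mathfrak k^\sigma$, the same roots vanish on $\beta$ and on $\sigma$. Hence $G^\beta=G^\sigma=:L$ and $R_\beta=R_\sigma=:R$.

The fibre $F=F_\sigma$ is the maximum set of $\mu^\beta$. Its basin $X^{\beta-}_{\max}$ lies in $X_\sigma$, because $e^{t\beta}\in Q_\sigma$. The basin is a $Q_\sigma$-invariant open neighbourhood of $F$, so it equals $X_\sigma$ by (3.2).

Let $S=\kappa^{-1}(\sigma)$ as in Section 3. The only $e^{t\beta}$-fixed point of $\sigma+\mathfrak r_\sigma$ is $\sigma$, so $F\subset S$. Let $\mathcal N$ be the normal bundle of $F$ in $S$. By (M), $\beta$ has negative weights on it. It suffices to find an $L$-equivariant diffeomorphism $S\to\mathcal N$ over $F$.

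Since $S\cong X_\sigma/R$, Theorem A(2) gives $L$-equivariant identifications
$$S\cap\pi^{-1}(V_i)\cong L\times^HN.$$
Here $e^{t\beta}\in H$ is central in $L$, and $W=W^0\oplus W^-$ is the sum of the zero and negative weight spaces of $\beta$. The set $N$ is open and invariant. It contains the forward limits of its points, because $\pi\circ p=\pi$. Hence $N=N^0\times W^-$ with $N^0\subset W^0$ open.

Thus $S\cap\pi^{-1}(V_i)$ is an $L$-vector bundle over $F\cap\pi^{-1}(V_i)$, with projection $p$. A vector bundle is canonically the normal bundle of its zero section. So we obtain $L$-equivariant maps $\ell_i:S\cap\pi^{-1}(V_i)\to\mathcal N$ over $F$, which are the identity on $F$ and induce the identity on normal bundles.

The fibrewise sum $\ell=\sum_i(\rho_i\circ\pi)\ell_i$ has the same properties. It therefore maps a neighbourhood of $F$ diffeomorphically onto a neighbourhood of the zero section. It commutes with $e^{t\beta}$, which for large $t$ moves any given point of $S$ or $\mathcal N$ into the respective neighbourhood. Hence $\ell$ is a bijective local diffeomorphism.

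The last assertion follows from Theorem B(1), which we prove next. ∎

## 5. An involution, and perfection

Fix $\beta\in\mathfrak p$, and put $f=\mu^\beta$ and $T=\overline{\exp i\mathbb R\beta}\subset U$. The torus $T$ commutes with $e^{t\beta}$ and with $K^\beta$. It fixes every zero of $\beta_Z$, because $(i\beta)_Z=J\beta_Z$, where $J$ is the complex structure.

In this section $X$ is any compact $C^\infty$ submanifold of $Z$ invariant under $\exp\mathbb R\beta$. It need not be $T$-invariant.

For $x\in X^\beta$, the linearization $\beta_x$ of $\beta_Z$ is a Hermitian operator on $T_xZ$ which preserves $T_xX$. On its $\nu$-eigenspace, $T$ acts by the character $\chi_\nu$ determined by $\chi_\nu(\exp it\beta)=e^{it\nu}$. Let $\mathcal W^s(x)$ and $\mathcal W^u(x)$ be the sets of points of $X$ with forward, respectively backward, limit $x$.

**Lemma 5.1.** *Let $\nu_1,\dots,\nu_d$ be the negative eigenvalues of $\beta_x$ on $T_xX$, with multiplicity. Suppose that $u\in T$ satisfies $\varepsilon_j:=\chi_{\nu_j}(u)\in\{\pm1\}$ for all $j$. Then $u$ preserves $\mathcal W^s(x)$, and $u^2$ is the identity on it. In suitable coordinates on $\mathcal W^s(x)$ centred at $x$, the map $u$ is $(v_j)\mapsto(\varepsilon_jv_j)$. The same holds for $\mathcal W^u(x)$ and the positive eigenvalues.*

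*Proof.* By Cartan's linearization theorem, choose a $T$-equivariant holomorphic chart of $Z$ at $x$, with values in $T_xZ$ and with differential the identity. In this chart $(i\beta)_Z$ is linear. Hence $\beta_Z$ is the linear vector field $\beta_x$.

Let $E=T_xX$. Both $E$ and its real orthogonal complement $E^\perp$ are $\beta_x$-invariant. Near $0$, the manifold $X$ is a graph $\{\gamma(v)=v+h(v)\}$ over a ball in $E$, where $h$ is smooth with values in $E^\perp$. Since $\beta_Z$ is tangent to $X$,
$$d\gamma_v(\beta_xv)=\beta_x\gamma(v).$$
So $\gamma$ linearizes the flow on $X$.

Restrict $\gamma$ to the ball in the sum $E^-$ of the negative eigenspaces. Let $v_1,\dots,v_d$ be the coordinates in an orthonormal eigenbasis of $E^-$. Then $\mathcal W^s(x)$ is the union of the trajectories through the image of $\gamma$. The component $\gamma_\nu$ of $\gamma$ in the $\nu$-eigenspace of $T_xZ$ satisfies
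$$\gamma_\nu(e^{t\beta_x}v)=e^{t\nu}\gamma_\nu(v)\qquad(t\ge0).\tag{5.1}$$

We may assume $d>0$. Put $\delta=\min_j|\nu_j|$ and choose an integer $l$ with $l\delta>|\nu|$. By (5.1), the Taylor polynomial of $\gamma_\nu$ of degree less than $l$ contains only monomials $v_1^{a_1}\cdots v_d^{a_d}$ with $\sum a_j\nu_j=\nu$. So the remainder $\rho(v)=O(|v|^l)$ also satisfies (5.1). Therefore
$$|\rho(v)|=e^{-t\nu}|\rho(e^{t\beta_x}v)|\le Ce^{t(|\nu|-l\delta)}\longrightarrow0\qquad(t\to\infty).$$
Thus $\gamma_\nu$ is a polynomial in which only those monomials occur.

If $\sum a_j\nu_j=\nu$, then $\prod_j\chi_{\nu_j}^{a_j}=\chi_\nu$, since this holds on the dense subgroup $\exp i\mathbb R\beta$. Hence
$$u\,\gamma(v_1,\dots,v_d)=\gamma(\varepsilon_1v_1,\dots,\varepsilon_dv_d).$$
As $u$ commutes with the flow, the assertions about $\mathcal W^s(x)$ follow. For $\mathcal W^u(x)$, replace $\beta$ by $-\beta$. ∎

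Atiyah's connectedness argument [At] uses the absence of critical manifolds of coindex one. Here they can occur, but Lemma 5.1 shows that they never join different components of a superlevel set.

**Lemma 5.2.** *If $X$ is connected, then the maximum set $X_{\max}$ of $f$ is connected, and its basin $\bigcup_{x\in X_{\max}}\mathcal W^s(x)$ is open and dense.*

*Proof.* We compare the components of $\{f\ge s'\}$ and $\{f\ge s\}$, in the notation of (M). A disc bundle $D_C$ of rank $0$ adds one component. If the rank is at least $2$, then $\partial D_C$ is connected, so attaching $D_C$ does not change the number of components.

Suppose that the rank is $1$. Let $x\in C$, and let $\nu$ be the positive eigenvalue on $T_xX$. By Lemma 5.1, $u=\exp(i\pi\beta/\nu)$ interchanges the two nonconstant trajectories in $\mathcal W^u(x)$. So it interchanges their forward limits. These limits are zeros of $\beta_Z$, hence are fixed by $u$, and therefore coincide.

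The two points of $\partial D_C$ over $x$ are thus joined by a path in $\{f\ge s'\}$. Every component of the double cover $\partial D_C\to C$ contains one of these points. So $\partial D_C$ lies in one component of $\{f\ge s'\}$, and again the number of components does not change.

It follows that the number of critical components of rank $0$ equals the number of components of $X$, which is one. That critical component is $X_{\max}$, and its basin is open. The stable manifolds of the other critical components have positive codimension, so the basin is dense. ∎

**Proposition 5.3.** *If $X$ is connected and $f$ is not constant, then some $u\in T$ preserves $X$ and acts on it as a nontrivial involution.*

*Proof.* The negative eigenvalues $\nu_1,\dots,\nu_d$ of $\beta_x$ on $T_xX$ depend continuously on $x\in X_{\max}$. They lie in a countable set, because $T$ has countably many characters. By Lemma 5.2 they are independent of $x$. Also $d\ge1$, since $f$ is not constant.

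The image of $(\chi_{\nu_1},\dots,\chi_{\nu_d}):T\to(S^1)^d$ is a nontrivial torus, so it contains an element of order two. Let $u\in T$ be a preimage of that element. By Lemma 5.1, $u$ preserves the basin of $X_{\max}$ and acts on it as a nontrivial involution. By Lemma 5.2, the closure of this basin in $Z$ is $X$. ∎

The use of Smith theory in the next step follows Frankel [Fr] and Duistermaat [D], in whose settings the symmetries are given in advance.

**Proposition 5.4.** *Suppose that $X$ is also $K^\beta$-invariant. Let $M=K\times^{K^\beta}X$ and $\tilde f[k,x]=f(x)$. Then $\tilde f$ is a perfect Morse–Bott function over $\mathbb Z/2$. In particular, for regular values $s<s'$ with one critical value between them, the map*
$$H_*(\{\tilde f\ge s\})\to H_*(\{\tilde f\ge s\},\{\tilde f\ge s'\})$$
*is surjective.*

*Proof.* The function $\tilde f$ is Morse–Bott with critical set $K\times^{K^\beta}X^\beta$. For the metric on $M$ induced by an invariant product metric on $K\times X$, its gradient flow is $[k,x]\mapsto[k,e^{t\beta}x]$. We prove
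$$b(K\times^{K^\beta}X^\beta)\le b(M)\tag{5.2}$$
by induction on the largest dimension of a component of $X$.

Both sides are additive under disjoint unions, so we may assume that $K^\beta$ permutes the components of $X$ transitively. If $X=X^\beta$, there is nothing to prove. Otherwise Proposition 5.3 gives $u\in T$ acting as a nontrivial involution on one component. Since $u$ commutes with $K^\beta$, it does so on every component.

The fixed set $X^u$ is then a compact submanifold of smaller dimension. It is invariant under $K^\beta$ and $\exp\mathbb R\beta$, and it contains $X^\beta$. The involution $[k,x]\mapsto[k,ux]$ of $M$ has fixed set $M^u=K\times^{K^\beta}X^u$. The Smith–Floyd inequality [Br, Chapter III] states that $b(M^u)\le b(M)$. The induction hypothesis for $X^u$ gives $b(K\times^{K^\beta}X^\beta)\le b(M^u)$. This proves (5.2).

Now filter $M$ by superlevel sets $\emptyset=M_0\subset\dots\subset M_r=M$ at regular values separating the critical values. By (M) and the Thom isomorphism,
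$$\sum_jb(M_j,M_{j-1})=b(K\times^{K^\beta}X^\beta).$$
Also $b(M_j)\le b(M_{j-1})+b(M_j,M_{j-1})$, with equality exactly when the connecting homomorphism of the pair vanishes. By (5.2), all these inequalities are equalities. ∎

Apply Proposition 5.4 with $G=\exp\mathbb R\beta$, for which $K$ is trivial. Together with Lemma 5.2, this proves Theorem B(1).

## 6. Density

Now let $X$ be $G$-invariant, compact and connected, of dimension $n$.

**Proposition 6.1.** *If the stratum $\Sigma_\beta$ has a component of dimension $n$, then*
$$\max_{k\in K}\langle\mu(y),k\beta\rangle\ge|\beta|^2\qquad\text{for all }y\in X.\tag{6.1}$$

*Proof.* The union of the $n$-dimensional components of $\Sigma_\beta$ is $G$-invariant and closed in $\Sigma_\beta$. By (St) it contains a point $x_0\in X^\beta$ with $\mu(x_0)=\beta$.

Take $M$ and $\tilde f$ as in Proposition 5.4, and let $a:M\to X$ be the map $[k,x]\mapsto kx$. Put $c=|\beta|^2$. Choose $\epsilon>0$ so that $c$ is the only critical value of $\tilde f$ in $[c-\epsilon,c+\epsilon]$, and put
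$$M_\pm=\{\tilde f\ge c\pm\epsilon\}.$$

Let $D$ be the disc bundle of (M) over the critical component containing $[e,x_0]$. It is a compact connected manifold, with $\tilde f\ge c$ on $D$ and $\partial D\subset M_+$. Near $[e,x_0]$ it coincides with $K\times^{K^\beta}\Sigma_\beta^+$. By (St), $D$ has dimension $n$ and $a|_D$ is a local diffeomorphism at $[e,x_0]$.

If $a[k,x]=x_0$, then
$$\tilde f[k,x]=\langle k^{-1}\beta,\beta\rangle\le c.$$
Equality holds only if $k\in K^\beta$, that is, only at the point $[e,x_0]$. Hence $x_0\notin a(M_+)$, and $[e,x_0]$ is the only preimage of $x_0$ in $D$. Therefore the composite
$$H_n(D,\partial D)\to H_n(M_-,M_+)\xrightarrow{\ a_*\ }H_n(X,X\setminus\{x_0\})=\mathbb Z/2$$
sends the fundamental class of $D$ to the generator.

By Proposition 5.4, the image of this fundamental class in $H_n(M_-,M_+)$ lifts to a class $z\in H_n(M_-)$. By naturality, $a_*z\in H_n(X)$ is nonzero. Since $X$ is connected, $a_*z$ is its fundamental class, which has nonzero image in $H_n(X,X\setminus\{y\})$ for every $y$. Hence $a(M_-)=X$.

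This means that for every $y\in X$ there is $k\in K$ with $\langle\mu(y),k\beta\rangle\ge c-\epsilon$. Letting $\epsilon\to0$ gives (6.1). ∎

*Proof of Theorem B(2).* Suppose that $\Sigma_\beta$ has an $n$-dimensional component. By (6.1) and Cauchy–Schwarz, $K\beta$ is exactly the set of points of $\mu(X)$ closest to $0$. (This is also clear if $\beta=0$.) So there is at most one such stratum. All other strata have measure zero. Hence this stratum exists and is dense. ∎

*Proof of Theorem B(3).* Replacing $G$ by its identity component leaves $\mu$ unchanged and can only shrink $X_\lambda$. So assume that $G$ is connected. Then $Y=X\times O_\lambda$ is compact and connected, and $0\in\mu_Y(Y)$. By the proof of (2), the dense stratum of $Y$ has index $0$. By (St), it lies in $Y_0$. So $Y_0$ is dense, and (3.1) shows that $X_\lambda$ is dense. ∎

## 7. Convexity

We prove Theorem B(4), and may again assume that $G$ is connected. The passage from dense semistable sets to convexity is modelled on [HH, GSj, HSch].

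We first recall the numerical criterion on a compact invariant submanifold $Y$:
$$y\in Y_0\iff m(y,\xi)\le0\ \text{ for all }\xi\in\mathfrak p.\tag{7.1}$$
Indeed, (2.1) and $G=KQ_{-\xi}$ give $|\mu|\,|\xi|\ge m(y,\xi)$ on $\overline{Gy}$, which proves one implication. Conversely, if $y\notin Y_0$, then by (St) we have $y\in k\Sigma_\beta^+$ for some $k\in K$ and $\beta\ne0$. Then $m(y,k\beta)=|\beta|^2>0$.

For $x\in X$ put $\Delta(x)=\{\lambda\in\mathfrak a_+:x\in X_\lambda\}$. Then $\Delta=\bigcup_{x\in X}\Delta(x)$.

**Lemma 7.1.** *The sets $\Delta(x)$ are convex polytopes, possibly empty, and only finitely many of them are distinct.*

*Proof.* Apply (7.1) to $(x,o_\lambda)\in X\times O_\lambda$, and use $\mathfrak p=K\mathfrak a_+$. We find that $\lambda\in\mathfrak a_+$ lies in $\Delta(x)$ if and only if
$$m(kx,\zeta)+m(ko_\lambda,\zeta)\le0\qquad\text{for all }k\in K,\ \zeta\in\mathfrak a_+.\tag{7.2}$$
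We compute the two terms.

The fixed set $X^A$ is a compact submanifold on which $\mu_{\mathfrak a}$ is locally constant. So $\Lambda=\mu_{\mathfrak a}(X^A)$ is finite. Put $\Lambda(y)=\mu_{\mathfrak a}(\overline{Ay}\cap X^A)\subset\Lambda$.

By (2.1), $\mu^\zeta\ge m(y,\zeta)$ on $\overline{Ay}$, with equality at the backward limit of $y$ under $e^{t\zeta}$. Starting from that limit, take successive limits along a basis of $\mathfrak a$. This produces an $A$-fixed point of $\overline{Ay}$ in the same component of $X^\zeta$, so with the same value of $\mu^\zeta$. Hence
$$m(y,\zeta)=\min_{\nu\in\Lambda(y)}\langle\nu,\zeta\rangle.$$

Next fix a regular $\eta\in\mathfrak a_+$. By the Bruhat decomposition, $k\in R_{-\eta}\,w_k\,Q_\eta$ for an element $w_k$ of the Weyl group. For $\lambda,\zeta\in\mathfrak a_+$ we have $Q_\eta\subset Q_\lambda$ and $R_{-\eta}\subset Q_{-\zeta}$. The point $w_ko_\lambda$ is fixed by $A$. So (2.1) gives
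$$m(ko_\lambda,\zeta)=m(w_ko_\lambda,\zeta)=-\langle w_k\lambda,\zeta\rangle.$$

Let $\mathfrak a_+^\vee$ be the dual cone of $\mathfrak a_+$. By the separation theorem, (7.2) becomes
$$\Delta(x)=\mathfrak a_+\cap\bigcap_{k\in K}w_k^{-1}\big(\operatorname{conv}\Lambda(kx)+\mathfrak a_+^\vee\big).$$
The polyhedra on the right belong to a finite family independent of $x$. Finally, $\Delta(x)\subset\mu(X)$ is bounded. ∎

Let $\lambda_1,\dots,\lambda_r\in\Delta$ be all the vertices of all the polytopes $\Delta(x)$. By Theorems A(1) and B(3), the set $X_{\lambda_1}\cap\dots\cap X_{\lambda_r}$ is open and dense. For $x$ in this set,
$$\Delta\subset\operatorname{conv}\{\lambda_1,\dots,\lambda_r\}\subset\Delta(x)\subset\Delta.$$
So $\Delta$ is a convex polytope. Applying this result to the group $A$, whose Weyl chamber is $\mathfrak a$, shows that $\mu_{\mathfrak a}(X)$ is a convex polytope. This completes the proof of Theorem B. ∎

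The proof also shows that $\mu(\overline{Gx})\cap\mathfrak a_+=\Delta$ for all $x$ in an open dense subset of $X$.

## 8. Sharpness

**Example 8.1 (no global holomorphic splitting).** Let $SL_2(\mathbb C)$ act by left multiplication on $X=\mathbb P(\mathbb C^{2\times2})$. The matrices with zero second row form the fibre over an extreme point $\lambda$, which is a positive multiple of $\operatorname{diag}(1,-1)$.

By Corollary D, $X_\lambda$ consists of the matrices with nonzero first row. So $X_\lambda=\mathbb P^3\setminus\mathbb P^1$, which has no nonconstant holomorphic functions by Hartogs' theorem. Since $R\cong\mathbb C$, it is not biholomorphic to any product $R\times S$. Here $B_\lambda=\mathbb P^1$.

**Example 8.2 (density and convexity fail in class $C^k$).** Fix $k\ge1$ and put $n=k+2$. Given integers $m_1,m_2\ge n$, let $\mathbb R$ act on $\mathbb C^8$ with an orthonormal basis $p_i,p_i',q_j',q_j$ $(i,j\in\{1,2\})$ of respective weights $0,1,m_j-1,m_j$. Put
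$$v_{ij}(t)=p_i+(-1)^jt\,p_i'+(-1)^it^{m_j-1}q_j'+t^{m_j}q_j\qquad(t>0).$$

The four orbits $\{[v_{ij}(t)]:t>0\}$ and the four fixed points $[p_i],[q_j]$ form an invariant embedded circle in $\mathbb{RP}^7$. Near $[p_i]$ it is a graph over the affine coordinate $s=(-1)^jt$. Near $[q_j]$ it is a graph over $s=(-1)^i/t$. On each side of $s=0$, every other affine coordinate is $0$ or $\pm|s|^l$ with $l\ge k+1$. So the circle is of class $C^k$.

Take this circle for $(m_1,m_2)=(n,n+1)$ in a copy $V$ of $\mathbb C^8$, and for $(m_1,m_2)=(n+1,n)$ in a second copy $V'$. Let $X\subset\mathbb P(V\oplus V')$ be the union of the real projective lines joining points of the two circles with the same parameter. It is a compact connected $C^k$ surface.

Let $G=A\cong\mathbb R^2$ act so that a basis vector of weight $w$ has weight $(0,w)$ in $V$ and $(1,w)$ in $V'$. Then $X$ is invariant. For the suitably scaled Fubini–Study form, $\mu[z]$ is the average of the weights with coefficients $|z_l|^2/|z|^2$.

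The surface $X$ is the union of two closed invariant pieces, indexed by $j$. Their images lie in the convex hulls of
$$\{(0,0),(1,0),(0,n),(1,n+1)\}\quad\text{and}\quad\{(0,0),(1,0),(0,n+1),(1,n)\}$$
respectively, and they contain these vertices. So $\mu(X)$ contains $(0,n+1)$ and $(1,n+1)$ but not their midpoint. Moreover, for the extreme point $\lambda=(0,n+1)$, the set $X_\lambda$ misses the first piece and hence is not dense.
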